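# The disoriented skein and iquantum Brauer categories: short proofs of equivalence and fullness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian, Savage and Shen proved that the disoriented skein category and the iquantum Brauer category are equivalent module categories over the HOMFLYPT skein category. They also proved that both map fully to the tensor modules of the orthosymplectic iquantum group. We give short proofs in the same generality. The equivalence reduces to a one-step recursion for cups and caps. The reflection equation needed for the functor to modules follows from classical invariant theory, without any R-matrix computation.

## 1. Introduction

### Known results

The $q$-Brauer algebras are due to Molev [7] and Wenzl [12]. Sartori and Tubbenhauer [9] assembled them into a category $\mathcal B$. Salmasian, Savage and Shen [1] introduced the disoriented skein category $\mathcal{DS}$, a module category over the oriented skein category $\mathcal{OS}$. Their main result, summarized in their diagram (1.1), has two parts:

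1. $\mathcal B$ is an $\mathcal{OS}$-module equivalent to $\mathcal{DS}$ [1, Theorems 3.3 and 4.5, Corollary 4.6].
2. Both categories have full module functors to the tensor modules of the iquantum group of type $(\mathfrak{gl}(m|2n),\mathfrak{osp}(m|2n))$ [1, Theorems 6.4 and 8.1].

These are Theorems 1 and 2 below. The sequels [2, 3] classify the submodules of $\mathcal{DS}$, relate it to twisted braided module categories, and shorten its presentation. I know of no proof of the two theorems other than that of [1].

### What is new

The theorems are those of [1]. The proofs are simplified in three ways.

**Orientations are erased first.** Conjugating by toggles gives an endofunctor of $\mathcal{DS}$ that is isomorphic to the identity by construction. It turns the three four-strand relations of $\mathcal B$ into instances of the interchange law. This replaces the rules for sliding toggles, the diagrammatic verification of those relations, and the case-by-case naturality computation in [1, §§2.2, 4].

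**One recursion gives the action on $\mathcal B$.** Recursion (2) below yields the zigzag identities and the rotated crossings at the same time. The thick-strand computations of [1, §3] and the auxiliary symmetries of [1, §2.3] are not needed.

**The invariants are found before the functor is constructed.** It then follows that every module map $V^-\otimes V^-\to V^+\otimes V^+$ intertwines the braidings, so the reflection equation is automatic. This replaces the mixed R-matrices, the generation lemma and the entrywise checks of [1, §6]. It needs no universal K-matrix (compare [1, Remark 6.5]). Fullness no longer depends on the basis theorem.

From [1] I keep the definitions of the functors, the transported toggle $\kappa$ (see also [3]), and the use of Nakayama's lemma at $q=1$. The outside inputs, all also used in [1], are:

- the ribbon structure of $\mathcal{OS}$ [4, 11], its Reshetikhin–Turaev functor [8], and the coideal property [10], which form the setting of the theorems;
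- for Theorem 2 only, the classical first fundamental theorem for $\mathrm{OSp}$ [6].

The basis theorem of [1] is not used. For completeness it is proved in an appendix.

## 2. Definitions and the equivalence theorem

Let $\Bbbk$ be a commutative ring, let $q,t\in\Bbbk^\times$, and put $z=q-q^{-1}$. Fix $\delta\in\Bbbk$ with $z\delta=t-t^{-1}$.

Products denote composition, with the rightmost factor applied first. Identity strands on the right are not written, so $f$ also denotes $f\otimes1$. We write $g_i$ for $g$ with $i-1$ identity strands on its left. In a strict right module category, the interchange law reads

$$f\,g_{r+j}=g_{s+j}\,f\qquad(j\ge1).\tag{I}$$

Here $f$ goes from $r$ strands to $s$ strands, and $g$ belongs to the acting category.

### The oriented skein category

The monoidal category $\mathcal{OS}$ has as objects the words in $\uparrow,\downarrow$. It is generated by an invertible crossing $T\in\operatorname{End}(\uparrow\uparrow)$ and by

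$$b:\varnothing\to{\downarrow\uparrow},\qquad d:{\uparrow\downarrow}\to\varnothing,\qquad b':\varnothing\to{\uparrow\downarrow},\qquad d':{\downarrow\uparrow}\to\varnothing.$$

The relations are:

- **(O1)** $T_1T_2T_1=T_2T_1T_2$ and $T-T^{-1}=z$.
- **(O2)** $d_1b_2=1$ and $d_2b_1=1$.
- **(O3)** $P:=d_3T_2b_1$ has two-sided inverse $d'_1T_2^{-1}b'_3$.
- **(O4)** $d'_1T_2b_1=t=d_2T_1b'_2$ and $db'=\delta$.

This is the category of framed oriented tangles modulo the HOMFLYPT relations. Its braiding $c$ satisfies

$$c_{\uparrow,\uparrow}=T,\qquad c_{\downarrow,\uparrow}=P^{-1},\qquad c_{\uparrow,\downarrow}=P-z\,bd,\qquad c_{\downarrow,\downarrow}=S:=d_3P_2b_1.$$

Substituting the definition of $P$ and using (O2) and (O4) gives

$$P_1b_2=T_2b_1,\qquad d_2T_1=d_1P_2,\qquad Pb'=tb,\qquad d'P=td.\tag{1}$$

In particular $d'b=db'=\delta$.

### The disoriented skein category

The right $\mathcal{OS}$-module $\mathcal{DS}$ is obtained from $\mathcal{OS}$ by adjoining an invertible *toggle* $k:{\downarrow}\to{\uparrow}$ on the leftmost strand. Put

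$$\cup=kb,\qquad\cap=d'k^{-1},\qquad Q=kPk:{\downarrow\downarrow}\to{\uparrow\uparrow}.$$

The relations are

$$T\cup=q\cup,\qquad\cap T=q\cap,\qquad TQ=QS.\tag{D}$$

The last one is the *reflection equation*.

### The iquantum Brauer category

The category $\mathcal B$ has objects $0,1,2,\dots$. It is generated by invertible crossings $T_i$ and by $\cup:0\to2$ and $\cap:2\to0$. Generators and relations may have any number of identity strands on the right. The relations are (O1) in every position, (I) for $g=T$, and

$$T_1\cup=q\cup,\qquad\cap T_1=q\cap,\qquad{\cap}{\cup}=\delta,\qquad\cap T_2\cup=t,\tag{B1}$$

$$\cap T_2T_1^{-1}T_3T_2^{-1}\cup={\cup}{\cap},\qquad(T_1-T_3)T_2{\cup}{\cup}=0,\qquad{\cap}{\cap}T_2(T_1-T_3)=0.\tag{B2}$$

*Remark on crossing conventions.* The element $T_1-T_3=T_1^{-1}-T_3^{-1}$ kills ${\cup}{\cup}$ and ${\cap}{\cap}$. So inverting $T_2$, or both $T_1$ and $T_3$, does not change the last two relations of (B2).

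Likewise, the reflection equation may be written with $Q'=k\,c_{\uparrow,\downarrow}\,k=Q-z\cup dk$ in place of $Q$. Indeed, $\cap Q=t\,dk$ and $\cap Q'=t^{-1}dk$. Applying $\cap$ to either version gives $dkS=q\,dk$, and then $T(Q-Q')=(Q-Q')S$.

### The recursion

Define $u_i,u_i':i-1\to i+1$ and $v_i,v_i':i+1\to i-1$ by

$$u_1=\cup,\quad T_iu_{i+1}=T_{i+1}u_i,\qquad v_1=qt^{-1}\cap,\quad v_{i+1}T_i=v_iT_{i+1},\tag{2}$$

$$u_i'=t\,T_i^{-1}u_i,\qquad v_i'=t\,v_iT_i^{-1}.\tag{3}$$

Unwinding the recursion gives the cups and caps of [1, Proposition 3.1]. Put $Y=T_1^{-1}T_3$. Then $u_3=T_2^{-1}YT_2u_1$ and $v_3=v_1T_2YT_2^{-1}$, so (B2) says exactly that

$$v_3\cup=\cup v_1,\qquad u_3\cup=\cup u_1,\qquad\cap v_3=v_1\cap.\tag{4}$$

**Theorem 1.**

(a) *$\mathcal B$ is a strict right $\mathcal{OS}$-module in which $\uparrow$ and $\downarrow$ both add a strand, and $T_i,b_i,d_i,b_i',d_i'$ act as $T_i,u_i,v_i,u_i',v_i'$.*

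(b) *There is a unique strict module functor $F:\mathcal{DS}\to\mathcal B$ with $F(\varnothing)=0$ and $F(k)=1$. It is an equivalence. A quasi-inverse module functor $G$ sends $r$ to $\uparrow^r$ and sends $T_i,\cup,\cap$ to the morphisms with the same names.*

## 3. Proof of Theorem 1

### Step 1. Erasing orientations

For a word $\lambda$, put

$$\kappa_\lambda=c_{\lambda,\uparrow}^{-1}\,k\,c_{\downarrow,\lambda}^{-1}:\ \lambda{\downarrow}\to\lambda{\uparrow}.$$

We claim that $\kappa_\mu f=f\kappa_\lambda$ for every $f:\lambda\to\mu$ in $\mathcal{DS}$. For $f$ in $\mathcal{OS}$, this is naturality of $c$. For $f=k$, it reads $T^{-1}Q=QS^{-1}$, which is the reflection equation. The hexagon axioms give

$$\kappa_{\lambda\nu}=(1_\lambda\otimes c_{\nu,\uparrow}^{-1})\,\kappa_\lambda\,(1_\lambda\otimes c_{\downarrow,\nu}^{-1}).\tag{5}$$

By (5) and (I), the claim passes from $f$ to $f\otimes1_\nu$. It also passes to inverses, composites and linear combinations, so it holds for all $f$.

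Define isomorphisms $\eta_\lambda:\lambda\to{\uparrow^{|\lambda|}}$ by

$$\eta_\varnothing=1,\qquad\eta_{\lambda\uparrow}=\eta_\lambda\otimes1_\uparrow,\qquad\eta_{\lambda\downarrow}=\eta_{\lambda\uparrow}\kappa_\lambda.$$

For $f:\lambda\to\mu$ set $\hat f=\eta_\mu f\eta_\lambda^{-1}$. The functor $f\mapsto\hat f$ is isomorphic to the identity. It fixes morphisms between upward words, and it sends each $\kappa_\lambda$ and $\eta_\lambda$ to $1$. By the claim,

$$\widehat{f\otimes1_\downarrow}=\widehat{f\otimes1_\uparrow}=\hat f\otimes1_\uparrow.$$

In particular it sends $\eta_\lambda\otimes1_\nu$ to $1$. By (I) with $f=\eta_\lambda$, the hat of $1_\lambda\otimes g$ therefore depends only on $g$ and $i=|\lambda|+1$. Call it $\hat g_i$.

Taking hats in (5) with $\nu={\uparrow}$ gives $\hat P_i=T_i$. Taking hats in (1) then gives

$$T_i\hat b_{i+1}=T_{i+1}\hat b_i,\qquad\hat d_{i+1}T_i=\hat d_iT_{i+1},\qquad T_i\hat b_i'=t\hat b_i,\qquad\hat d_i'T_i=t\hat d_i.$$

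Also $\hat b_1=\cup$ and $\hat d_1'=\cap$, whence $\hat d_1=qt^{-1}\cap$. So $\hat b_i,\hat d_i,\hat b_i',\hat d_i'$ are the morphisms $u_i,v_i,u_i',v_i'$ defined by (2) and (3) inside $\mathcal{DS}$.

The relations (4) now hold in $\mathcal{DS}$, because they are the hats of (I) for $f\in\{\cup,\cap\}$ and $g\in\{b,d\}$. The relations (B1) hold by (D) and because

$${\cap}{\cup}=d'b=\delta,\qquad\cap T_2\cup=d_1'T_2b_1=t.$$

Hence the functor $G$ exists, and

$$G(u_i)=\hat b_i,\qquad G(v_i)=\hat d_i,\qquad G(u_i')=\hat b_i',\qquad G(v_i')=\hat d_i'.\tag{6}$$

### Step 2. The cups and caps of $\mathcal B$ are natural

We show that $fu_{r+1}=u_{s+1}f$ and $fv_{r+1}=v_{s+1}f$ for all $f:r\to s$ in $\mathcal B$. By (2) and (I), these identities pass from $f$ to $f\otimes1$. So it suffices to treat $\cup$, $\cap$, and $T_i$ on $i+1$ strands.

For $T_i$, write $u_{i+2}=Xu_i$ with $X=T_{i+1}^{-1}T_i^{-1}T_{i+2}T_{i+1}$. The braid relations give $T_iX=XT_{i+2}$, and (I) gives $T_{i+2}u_i=u_iT_i$. The argument for $v$ is the same with all words reversed.

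For $\cup$ and $\cap$, three of the four identities are (4). The fourth is $\cap T_2^{-1}YT_2\cup={\cup}{\cap}$. It follows from the first relation of (B2), because

$$\cap\,(T_2YT_2^{-1}-T_2^{-1}YT_2)\,\cup=z\cap(YT_2-T_2Y)\,\cup=z\,(q^{-1}tT_1-q^{-1}tT_1)=0.$$

Thus $u$ and $v$ are natural transformations between powers of the functor that adds a strand. So is $T$, by (I), and so are $u'$ and $v'$, by (3).

### Step 3. They satisfy the relations of $\mathcal{OS}$

Relation (O1) holds by definition. In each middle term below, apply (2) once to $vT$ and once to $Tu$, and use naturality:

$$(v_{i+1}u_{i+2})\,T_i=v_iT_{i+1}u_{i+2}=T_i\,(v_iu_{i+1}),\tag{7}$$

$$(v_{i+1}u_i)\,T_i=v_{i+2}T_{i+1}u_i=T_i\,(v_{i+2}u_{i+1}).\tag{8}$$

By (B1), $v_1u_2=v_2u_1=1$. Induction using (7) and (8) gives $v_iu_{i+1}=v_{i+1}u_i=1$, which is (O2). Now (8) says that $P_i$ acts as $T_i$, and hence that $S_i$ does too.

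By the braid relation, $u'$ and $v'$ satisfy the recursions in (2) with $T^{-1}$ in place of $T$. Their initial terms are $u_1'=q^{-1}t\cup$ and $v_1'=\cap$, so

$$v_1'u_2'=t\cap T_2^{-1}\cup=t(t-z\delta)=1.$$

Thus (7), applied to $T^{-1},u',v'$, gives $v_i'T_{i+1}^{-1}u_{i+2}'=T_i^{-1}$. This is (O3).

Finally, the recursions and (3) give (O4):

$$v_i'T_{i+1}u_i=t\,v_iu_{i+1}=t,\qquad v_{i+1}T_iu_{i+1}'=t\,v_iu_{i+1}=t,$$

$$v_{i+1}u_{i+1}'=v_iu_i'=\dots=v_1u_1'=\delta.$$

This proves (a).

### Step 4. Conclusion

The assignment $k\mapsto1$ sends $kb$ to $u_1=\cup$ and $d'k^{-1}$ to $v_1'=\cap$. It sends each of $T,Q,S$ to $T_1$. So it respects (D) and defines $F$, and $FG=\mathrm{id}$.

By (6), $GF(f)=\hat f$ on generators, and hence for all $f$. Therefore $\eta$ is an isomorphism $\mathrm{id}\cong GF$.

It follows that $G(f\otimes g)=\widehat{G(f)\otimes g}$. So the isomorphisms $\eta_{\uparrow^r\lambda}^{-1}:G(r\otimes\lambda)\to G(r)\otimes\lambda$ are natural. Their coherence condition is the identity $\widehat{\eta_\nu\otimes1_\mu}=1$ from Step 1. Thus $G$ is a module functor. ∎

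## 4. The incarnation functor

### Setting

Let $\Bbbk=\mathbb C(q)$ and $t=q^{m-2n}$. The superspaces $V^\pm$ have bases $e_j^\pm$ for $1-2n\le j\le m$. The parity $p(j)$ is odd exactly when $j\le0$. Write $e_{jl}$ for matrix units.

The generators of $U=U_q(\mathfrak{gl}(m|2n))$, indexed by $1-2n\le i<m$, act as follows.

- On $V^+$, $E_i=e_{i,i+1}$ and $F_i=e_{i+1,i}$.
- On $V^-$, $E_i=e_{i+1,i}$ and $F_i=(-1)^{\delta_{i0}}e_{i,i+1}$.
- $K_ie_j^\pm=q^{\pm(-1)^{p(j)}(\delta_{ij}-\delta_{i+1,j})}e_j^\pm$.

The coproduct is $\Delta E_i=E_i\otimes1+K_i\otimes E_i$ and $\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i$, with $K_i$ grouplike. One adjoins a grouplike involution $\sigma$, which negates $e_m^\pm$ if $m>0$ and fixes all other basis vectors.

The Reshetikhin–Turaev functor sends $\uparrow,\downarrow$ to $V^+,V^-$. It sends the generators of $\mathcal{OS}$ to weight-preserving module maps defined over $\mathbb Z[q^{\pm1}]$. The crossing becomes the signed flip at $q=1$, and

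$$b\mapsto\sum_j(-q)^{-|j|}e_j^-\otimes e_j^+.$$

Fix parameters $\varsigma_i\in\Bbbk^\times$ and write $[X,Z]_q=XZ-qZX$. The algebra $U^\imath_\sigma$ is generated by $\sigma$, by $E_i,F_i,K_i^{\pm1}$ for odd $i<0$, and by $B_i=F_i+\varsigma_iZ_iK_i^{-1}$ for the remaining $i$, where

$$Z_i=E_i\ \ (i>0),\qquad Z_0=[E_{-1},E_0]_q,\qquad Z_i=[E_{i-1},[E_{i+1},E_i]_q]_q\ \ (i<0\text{ even}).$$

It is a right coideal subalgebra [10, Proposition 4.2]. So the restrictions of tensor modules form a right $\mathcal{OS}$-module $U^\imath_\sigma\text{-tmod}$.

Let $j\mapsto j'$ fix each $j>0$ and swap $2l-1$ with $2l$ for $l\le0$. Choose $a_j\in\Bbbk^\times$ with

$$a_i/a_{i+1}=\begin{cases}q\varsigma_i&i>0,\\-q\varsigma_i&i\le0\text{ even},\\1&i<0\text{ odd}.\end{cases}$$

As in [1], define $\varphi:V^-\to V^+$ by $\varphi(e_j^-)=a_je_{j'}^+$.

**Theorem 2.** *There is a unique strict module functor $R:\mathcal{DS}\to U^\imath_\sigma\text{-tmod}$ sending $\varnothing$ to the trivial module and $k$ to $\varphi$. Both $R$ and $RG$ are full.*

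Uniqueness is clear. In the proof we may assume $V^\pm\ne0$.

### Step 1. The map $\varphi$ is a module map

The definitions give the following matrices for $B_i$.

| | on $V^-$ | on $V^+$ |
|---|---|---|
| $i>0$ | $e_{i,i+1}+q\varsigma_ie_{i+1,i}$ | $e_{i+1,i}+q\varsigma_ie_{i,i+1}$ |
| $i=0$ | $-e_{0,1}-q\varsigma_0e_{1,-1}$ | $e_{1,0}+q\varsigma_0e_{-1,1}$ |
| $i<0$ even | $e_{i,i+1}-q\varsigma_ie_{i+2,i-1}$ | $e_{i+1,i}-q\varsigma_ie_{i-1,i+2}$ |

(The sign of $e_{-1,1}$ is misprinted in the corresponding display of [1].)

Since $\varphi e_{jl}\varphi^{-1}=(a_j/a_l)e_{j'l'}$, conjugation by $\varphi$ carries the first column to the second. For odd $i<0$ it swaps the indices $i$ and $i+1$, so $\varphi$ intertwines $E_i,F_i,K_i$. It also commutes with $\sigma$.

We may now assume that all $a_j=1$, so that $\varsigma_i=\pm q^{-1}$. Indeed, the theorem is unaffected by field extension, so choose $\rho_j=\rho_{j'}$ with $\rho_j^2=a_j^{-1}$. Conjugate by $e_j^\pm\mapsto\rho_j^{\pm1}e_j^\pm$ on all tensor products. This fixes the image of $\mathcal{OS}$ and replaces each $a_j$ by $1$. It replaces each $B_i$ by a multiple of the generator for the new parameters.

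The invariant vector $w=(\varphi\otimes1)b$ is then $\sum_j(-q)^{-|j|}e_{j'}^+\otimes e_j^+$.

### Step 2. The classical limit

Let $A=\mathbb C[q]_{(q-1)}$, and let $V_A$ be the $A$-span of the $e_j^+$. A bar denotes reduction modulo $q-1$. The tensor $\bar w$ is even, supersymmetric and nondegenerate. So its annihilator $\mathfrak g\subset\mathfrak{gl}(\bar V)$ is $\mathfrak{osp}(m|2n)$.

Since $\bar K_i=1$, the matrices $\bar B_i$, together with $\bar E_i,\bar F_i$ for odd $i<0$, act on tensor powers by superderivations. They kill $\bar w$. We claim that they generate $\mathfrak g$.

Split $\bar V$ into the mutually orthogonal blocks $W=\langle e_j,e_{j'}\rangle$. Then $\mathfrak g$ is the sum of:

- an $\mathfrak{sl}_2$ for each two-dimensional block, and
- a space $\mathfrak g_{WW'}\cong\operatorname{Hom}(W,W')$ for each pair of distinct blocks.

The $\bar E_i,\bar F_i$ generate the copies of $\mathfrak{sl}_2$, and each $\mathfrak g_{WW'}$ is irreducible under their sum. The $\bar B_i$ supply a nonzero element of $\mathfrak g_{WW'}$ for each pair of consecutive blocks. For distinct blocks we have $[\mathfrak g_{W'W''},\mathfrak g_{WW'}]=\mathfrak g_{WW''}$, since this bracket is composition of maps. The claim follows.

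We use the **first fundamental theorem** [6, Theorem 5.6]:

> The vectors of $\bar V^{\otimes N}$ killed by $\mathfrak g$ and fixed by $\mathrm O(m)\times\mathrm{Sp}(2n)$ are spanned by the signed permutations of $\bar w^{\otimes N/2}$. For odd $N$ there are no nonzero such vectors.

Call this space $I_N$. The group is generated by its identity component and $\sigma$. So a vector lies in $I_N$ as soon as it is killed by $\mathfrak g$ and fixed by $\sigma$.

### Step 3. The quantum invariants

Let $L_N\subset V_A^{\otimes N}$ be the $A$-module of $U^\imath_\sigma$-invariant vectors. It is finitely generated and saturated, so $\bar L_N=L_N/(q-1)L_N$ embeds in $\bar V^{\otimes N}$. By Step 2, $\bar L_N\subset I_N$. In particular $L_N=0$ for odd $N$.

For even $N$, the module $L_N$ is stable under the $T_i$. It contains $w^{\otimes N/2}$, which is a composite of module maps $w\otimes1$. Hence $\bar L_N=I_N$, and Nakayama's lemma shows that

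$$L_N\text{ is spanned by words in the }T_i\text{ applied to }w^{\otimes N/2}.\tag{9}$$

The flip acts trivially on $I_2$. The Klein four-group fixes $\bar w\otimes\bar w$ and is normal in $\mathfrak S_4$, so it acts trivially on $I_4$. Hence $\bar T_1=\bar T_3$ on $I_4$.

The quadratic relation gives

$$(T_1-q)(T_1+q^{-1})=0,\qquad(T_1-T_3)(T_1+T_3-z)=0.$$

On $L_2$ and $L_4$ respectively, the second factors reduce to $2$ and $2\bar T_1$. They are therefore invertible, and

$$T_1=q\ \text{ on }L_2,\qquad T_1=T_3\ \text{ on }L_4.\tag{10}$$

### Step 4. Existence and fullness

Define the module maps $\cup,\cap,Q$ using $\varphi$ in place of $k$. By (10), $T\cup=q\cup$.

Let $f:V^-\otimes V^-\to V^+\otimes V^+$ be any module map. Then $fb_2b_1$ is an invariant vector in $(V^+)^{\otimes4}$, and it determines $f$ by (O2). Sliding a crossing around two nested cups gives $T_3b_2b_1=S_1b_2b_1$. So (10) and (I) give

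$$T_1fb_2b_1=T_3fb_2b_1=fS_1b_2b_1,\qquad\text{that is,}\qquad Tf=fS.$$

Taking $f=Q$ gives the reflection equation. Taking $f={\cup}{\cap}Q$ then gives

$$q\,{\cup}{\cap}Q={\cup}{\cap}QS={\cup}{\cap}TQ.$$

Since $\cup$ is injective and $Q$ is invertible, $\cap T=q\cap$. Thus (D) holds and $R$ exists.

Bending strands to the right identifies $\operatorname{Hom}(\lambda,\mu)$ with $\operatorname{Hom}(\varnothing,\mu\lambda^*)$, where $\lambda^*$ is the dual word. The same holds for modules, compatibly with $R$. Every word is isomorphic in $\mathcal{DS}$ to some $\uparrow^N$. So fullness of $R$ reduces to surjectivity on $\operatorname{Hom}(\varnothing,\uparrow^N)$, which is (9). Since $G$ is an equivalence, $RG$ is full too. ∎

## Appendix. The basis theorem

This appendix is not needed for Theorems 1 and 2.

Call a string a *cup* if both its ends are at the top, and a *cap* if both are at the bottom. A *reduced diagram* is an oriented tangle diagram with no closed strings, no self-crossings and no two strings crossing twice, composed at its endpoints with toggles $\kappa^{\pm1}$. No toggle may sit at the right end of a cup or cap. This includes the reduced diagrams of [1].

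**Theorem 3** ([1, Theorem 7.1]). *Any choice of one reduced diagram for each perfect matching of the endpoints is a basis of $\operatorname{Hom}_{\mathcal{DS}}(\lambda,\mu)$. Its image under $F$ is a basis of $\operatorname{Hom}_{\mathcal B}(r,s)$, where $r=|\lambda|$ and $s=|\mu|$.*

**Spanning.** We work in $\mathcal B$ and induct on $r+s$. Note that $F$ erases toggles. Let $H_x$ be the algebra generated by $T_1,\dots,T_{x-1}$. We use the standard coset decompositions of Hecke algebras [5].

Put $M'=\operatorname{Hom}(r,s-2)$. Let $J_x=H_x{\cup}M'$, a span of composites, for $2\le x\le s$, and let $J_x=0$ for $x<2$. Let $J_x'\subset M'$ be the analogous submodules.

*Reduction to $J_s$.* The double cosets of $\mathfrak S_2\times\mathfrak S_{N-2}$ in $\mathfrak S_N$ are represented by $1$, $T_2$ and $T_2YT_2^{-1}$. So (B1) and (B2) rewrite any $\cap h\cup$, with $h\in H_N$, in terms of elements $h'$ and $h'{\cup}{\cap}h''$ with $h',h''\in H_{N-2}$. Hence $\operatorname{Hom}(r,s)$ is the sum of $J_s$, its analogue for caps, and $H_r$ if $r=s$.

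Six of the eight oriented crossings act as $T_i^{\pm1}$. The other two are $P-z\,bd$ and $P^{-1}+z\,b'd'$. So modulo $J_x$, a braid on the first $x$ top strands may be replaced by the corresponding word in the $T_i^{\pm1}$. In particular, if $r=s$, the chosen permutation diagrams span $H_r$ modulo $J_s$. It remains to span $J_s$; caps are treated symmetrically.

*A filtration.* Fix $x$. Let $\tilde u$ be $u_{x-1}$ or $u'_{x-1}$ according as the $x$-th letter of $\mu$ is $\uparrow$ or $\downarrow$. It commutes with $H_{x-2}$. Put

$$C_y=T_y\cdots T_{x-2},\qquad J_{x,y}=J_{x-1}+\sum_{y\le j<x}C_j\tilde uM'.$$

By the coset decomposition, $J_{x,y}$ is stable under $T_y,\dots,T_{x-2}$.

The recursion shows that $\tilde u$ is a unit of $H_{x-1}$ times $T_{x-1}^\epsilon\cdots T_2^\epsilon\cup$, for one sign $\epsilon$. Also $H_x=\sum_{j=1}^xH_{x-1}T_{x-1}^\epsilon\cdots T_j^\epsilon$. The terms with $j\ge3$ contribute only to $J_{x-1}$, so $J_{x,1}=J_x$.

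*Removing a cup.* Let $D$ be a reduced diagram in which the cup with leftmost right end joins $y$ to $x$. Let $D^\circ$ be $D$ with this cup erased.

Exactly the strings ending between $y$ and $x$ cross this cup, once each, and inside it they form a braid. So, reading downwards, $D$ consists of this braid, crossings in positions $y,\dots,x-2$, the cup $\tilde u$, and some diagram $D'$. Thus

$$F(D)\equiv h\,T_y^{\pm1}\cdots T_{x-2}^{\pm1}\,\tilde u\,F(D')\pmod{J_{x-1}},$$

where $h$ is a word in $T_{y+1}^{\pm1},\dots,T_{x-2}^{\pm1}$.

Making the displayed exponents positive changes this only by terms in $hC_j\tilde uM'$ with $j>y$. Next, $hC_y=C_yh^\circ$, where $h^\circ$ is $h$ with indices lowered by one. We have $h^\circ F(D')\equiv F(D^\circ)$ modulo $J'_{x-2}$, and naturality gives $\tilde uJ'_{x-2}\subset J_{x-1}$. Hence

$$F(D)\equiv C_y\tilde u\,F(D^\circ)\pmod{J_{x,y+1}}.\tag{11}$$

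For fixed $x$ and $y$, the matchings of the $D^\circ$ are exactly those with no cup among the first $x-2$ top points. Reduced diagrams for the other matchings lie in $J'_{x-2}$, by (11) for $M'$. So by induction the $F(D^\circ)$ span $M'/J'_{x-2}$. By (11), the $F(D)$ then span $J_{x,y}/J_{x,y+1}$. This proves spanning.

**Independence** (following [1]). By base change it suffices to work over $\mathbb Z[q^{\pm1},t^{\pm1},\delta]/(z\delta-t+t^{-1})$, which embeds in $\mathbb C(q)[t^{\pm1}]$. A nontrivial linear relation stays nontrivial at $t=q^m$ for large $m$. Rescale it so that its coefficients lie in $A$ and do not all vanish at $q=1$.

Apply $R$ with $n=0$ and all $a_j=1$, and set $q=1$. A matrix entry of a reduced diagram is now $\pm1$ if the labels agree at the two ends of every string, and $0$ otherwise. Giving distinct labels to the pairs of one matching isolates its coefficient. So all coefficients vanish at $q=1$, a contradiction. ∎

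## References

1. H. Salmasian, A. Savage, Y. Shen, *The disoriented skein and iquantum Brauer categories*, arXiv:2507.12328.
2. H. Salmasian, A. Savage, Y. Shen, *Classifying submodules over monoidal categories*, arXiv:2603.18264.
3. H. Salmasian, A. Savage, Y. Shen, *Affinizations and braided module categories*, arXiv:2610.39456.
4. J. Brundan, *Representations of the oriented skein category*, preprint, 2017.
5. M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford University Press, 2000.
6. G. I. Lehrer, R. B. Zhang, *The first fundamental theorem of invariant theory for the orthosymplectic supergroup*, Comm. Math. Phys. 349 (2017), arXiv:1401.7395.
7. A. I. Molev, *A new quantum analog of the Brauer algebra*, arXiv:math/0211082.
8. H. Queffelec, A. Sartori, *Mixed quantum skew Howe duality and link invariants of type A*, arXiv:1504.01225.
9. A. Sartori, D. Tubbenhauer, *Webs and $q$-Howe dualities in types BCD*, arXiv:1701.02932.
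10. Y. Shen, W. Wang, *Quantum supersymmetric pairs of basic types*, arXiv:2408.02874.
11. V. G. Turaev, *Operator invariants of tangles, and R-matrices*, Izv. Akad. Nauk SSSR Ser. Mat. 53 (1989).
12. H. Wenzl, *A $q$-Brauer algebra*, arXiv:1102.3892.
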